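\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\q{\mathfrak{q}}
\def\Lam{{\bm\Lambda}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Primes of bad reduction through generic linear slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Take $s$ polynomials in $n$ variables over $\Z$, of degree at most
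  $d$ and height at most $h$. A prime $p$ is good if the primitive
  Chow forms of the equidimensional components of their zero-set
  become, modulo $p$, Chow forms of the equidimensional components of
  the zero-set of the reduced system. Elliott and Schost proved that
  all other primes divide a nonzero integer of height
  $O(n^{14}shd^{3n+4})$.

  We give a short proof of this theorem, which also lowers the bound
  to $O(n^4d^{2n}(h+\ln(s)+n\ln(d+1)))$. A generic linear slice
  replaces each equidimensional component by a finite set of points,
  and one estimate on resultants shows that these points reduce
  bijectively.
\end{abstract}

\section{Introduction}

Take polynomials $F_1,\dots,F_s$ in $\Z[X_1,\dots,X_n]$, subject to no
hypothesis, and let $V$ be their zero-set in $\C^n$. Grouping the
irreducible components of $V$ by dimension gives its {\em
  equidimensional components} $V_0,\dots,V_n$, some of which may be
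empty. For a prime $p$, the reductions $f_j=F_j\bmod p$ define in the
same way a set $v$ over $\overline\F_p$, with equidimensional
components $v_0,\dots,v_n$.

This paper is about the primes for which the two decompositions
disagree. Small examples show four ways in which this happens. A
component can escape to infinity, as for $pX_1-1$. Two components can
merge, as for $X_1(X_1-p)$. A component can fall into one of larger
dimension, as for the pair $X_1X_2,\,X_2(X_2-p)$. Finally, a new
component can appear, as for $pX_1$.

Chow forms make the comparison precise. A Chow form of $V_r$ is a
squarefree polynomial in $r+1$ blocks of variables $\bm
U_i=U_{i,0},\dots,U_{i,n}$, $0\le i\le r$, which vanishes exactly when
the $r+1$ hyperplanes with these coefficients have a common point on
the projective closure of $V_r$. It is unique up to a scalar, and it
is a nonzero constant if $V_r$ is empty. Since $V_r$ is defined over
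$\Q$, it has a {\em primitive} Chow form, one whose coefficients are
integers with no common factor. Following Elliott and
Schost~\cite{ElSc26}, we call $p$ {\em good} if, for every $r$, this
polynomial reduces modulo $p$ to a Chow form of $v_r$, and {\em bad}
otherwise.

We measure a nonzero integer $c$ by its {\em height} $h(c)=\ln|c|$,
and a polynomial over $\Z$ by the largest height of its nonzero
coefficients. As in~\cite{ElSc26}, the bounds $d$ and $h$ below are at
least~$1$.

\begin{theorem}\label{theo:main}
  Suppose that $F_1,\dots,F_s\in\Z[X_1,\dots,X_n]$ have degree at most
  $d$ and height at most $h$, and put $b=h+\ln(2s)+n\ln(d+1)$. Then
  there is a nonzero integer $\Delta$ with
  \[ h(\Delta)\le 6(n+1)^3(n+4)\,b\,d^{2n} \]
  such that every prime not dividing $\Delta$ is good.
\end{theorem}

Since $b\le 3nshd$, we have $h(\Delta)\in O(n^5shd^{2n+1})$. The
statement therefore contains the main theorem of~\cite{ElSc26}, where
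the bound is $O(n^{14}shd^{3n+4})$. Elliott and Schost obtain their
result by analyzing an algorithm for the Chow forms, derived from that
of Jeronimo {\it et al.}~\cite{JeKrSaSo04}. They put all intermediate
varieties in normal position, bound their heights by the arithmetic
B\'ezout inequality, and follow each union, intersection and separation
modulo $p$.

Special cases were known before. For finite $V$, D'Andrea {\it et
  al.}~\cite{DOSS19} showed that the number of solutions is preserved
at all primes not dividing an integer of height
$O(nd^{3n+1}h+n\ln(2ns)d^{3n+2})$. Gim\'enez and Matera~\cite{GiMa19}
treated the reduction of Chow forms for reduced regular sequences.
Both works rely on an arithmetic Nullstellensatz. Ern\'e~\cite{Erne00}
and Liu~\cite{Liu21} used Chow forms to bound the primes at which a
projective scheme of pure dimension has a reducible, resp.\
non-reduced, fibre. We also point to the recent work of Andrews {\it
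  et al.}~\cite{AGOS26} on the complexity of computing the Chow forms
of equidimensional components.

Our proof needs no algorithm, no change of coordinates, and neither
the arithmetic B\'ezout inequality nor the arithmetic Nullstellensatz.
It rests on one statement, Corollary~\ref{coro:unit}: for $p$ outside a
controlled set, the value of a given polynomial at an isolated
solution of a square system is either zero or a $p$-adic unit. We
apply it to the points cut out on $V_r$ by $r$ generic hyperplanes,
once for each of the four phenomena above.

\begin{remark}
  The individual tools are not new. The perturbed resultant of
  Proposition~\ref{prop:chi} is Canny's generalised characteristic
  polynomial~\cite{Canny90}. Corollary~\ref{coro:unit} is a $p$-adic
  counterpart of his gap theorem~\cite{Canny88} and of its versions for
  isolated solutions~\cite{EmMoTs10,HKLMT12}. Generic slices, generic
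  combinations of the equations, and membership tests against the
  components of larger dimension are the standard way to construct
  witness sets~\cite{SoWa05}. The polynomials $E_r$ of
  Section~\ref{sec:chow} give the classical equations of a variety in
  terms of its Chow form~\cite[Chapter~3]{GeKaZe94}, and they are also
  used in~\cite{ElSc26}. Our contribution is to deduce
  Theorem~\ref{theo:main} from these tools alone.
\end{remark}

\section{On isolated solutions}

A solution of a polynomial system over an algebraically closed field
is {\em isolated} if it is an irreducible component of the solution
set. Such a solution stays isolated over any larger algebraically
closed field, and its coordinates are algebraic over the field
generated by the coefficients of the system.

\subsection{Norms}

For a complex polynomial $P$, let $\|P\|$ be the maximum of $|P|$ on
the closed unit polydisc, or equivalently on the unit torus. This norm
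is at most the sum of the absolute values of the coefficients, and
homogenization does not change it. By Cauchy's formula, the
coefficients of $P$ with respect to any subset of the variables have
norm at most $\|P\|$.

\begin{fact}\label{fact:mahler}
  If $Q$ divides $P\ne0$ in $\Z[Y_1,\dots,Y_m]$, then $\|Q\|\le
  2^{\sum_i\deg_{Y_i}Q}\,\|P\|$.
\end{fact}

Indeed, the Mahler measure $M$ is multiplicative, at least $1$ on
nonzero integer polynomials, and at most $\|\cdot\|$, so that $M(Q)\le
\|P\|$. By~\cite{Mahler62}, the absolute values of the coefficients of
$Q$ add up to at most $2^{\sum_i\deg_{Y_i}Q}M(Q)$.

The resultant $\Res(\Phi_0,\dots,\Phi_N)$ of forms in $X_0,\dots,X_N$
of degrees $d_0,\dots,d_N\ge1$ is an integer polynomial in their
coefficients. It is homogeneous of degree $\delta_i=\prod_{j\ne i}d_j$
in the coefficients of $\Phi_i$, it vanishes exactly when the forms
have a common projective zero, and
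$\Res(X_0^{d_0},\dots,X_N^{d_N})=1$; see~\cite[Chapter~3]{CoLiOS05}.
The next bound is a variant of~\cite[Lemma~1.3]{Sombra04}. We prove it
by Gershgorin's argument, as is done for eigenvalues of
tensors~\cite{Qi05}.

\begin{lemma}\label{lemma:res}
  For complex forms as above,
  $|\Res(\Phi_0,\dots,\Phi_N)|\le\prod_i\|\Phi_i\|^{\delta_i}$.
\end{lemma}
\begin{proof}
  By homogeneity, we may assume $\|\Phi_i\|=1$ for all $i$. The
  polynomial
  \[ z\mapsto\Res(zX_0^{d_0}+\Phi_0,\dots,zX_N^{d_N}+\Phi_N) \]
  is monic. If $z$ is one of its roots, these forms have a common zero
  $x\neq0$, which we scale so that $\max_j|x_j|=|x_i|=1$ for some $i$.
  Then $|z|=|\Phi_i(x)|\le1$. The constant term is, up to sign, the
  product of the roots, so its modulus is at most $1$.
\end{proof}

\subsection{Lifting isolated solutions}

Let $A$ be a complete discrete valuation ring whose residue field $k$
is algebraically closed, and let $K$ be an algebraic closure of its
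fraction field $K_0$. By completeness, exactly one valuation ring $\O$
of $K$ dominates $A$, namely the integral closure of $A$, and its
residue field is $k$~\cite[Chapter~II, \S2]{Serre79}. A bar denotes
reduction from $\O$ to $k$, and a {\em unit} is an element of
$\O^\times$. The following lemma is classical.

\begin{lemma}\label{lemma:lift}
  Let $P_1,\dots,P_N$ be in $A[X_1,\dots,X_N]$. Every isolated
  solution $y\in k^N$ of $\bar P_1=\dots=\bar P_N=0$ is the reduction
  of an isolated solution $x\in\O^N$ of $P_1=\dots=P_N=0$.
\end{lemma}
\begin{proof}
  Let $\pi$ be a uniformizer of $A$, and let $\m\subset A[X]$ be the
  kernel of $P\mapsto\bar P(y)$. The local ring $A[X]_\m$ is regular
  of dimension $N+1$. Since $y$ is isolated, $\m$ is minimal over
  $(P_1,\dots,P_N,\pi)$, so these elements form a system of parameters
  of $A[X]_\m$. Hence $(P_1,\dots,P_N)$ has a minimal prime
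  $\q\subset\m$ of height $N$~\cite[\S17]{Matsumura86}, and
  $\pi\notin\q$.

  The ideal $\q K_0[X]$ is then prime of height $N$, thus maximal, and
  it is minimal over $(P_1,\dots,P_N)$. Any zero $x\in K^N$ of $\q$ is
  therefore an isolated solution, and $A[x]\simeq A[X]/\q$. Some
  valuation ring of $K$ dominates the localization of $A[x]$ at
  $\m/\q$~\cite[Theorem~10.2]{Matsumura86}. This ring dominates $A$,
  so it is $\O$. It follows that $x\in\O^N$ and $\bar x=y$.
\end{proof}

\subsection{Values at isolated solutions and their reduction modulo $p$}
\label{ssec:values}

Let $\Lam$ be a finite list of indeterminates, which we call {\em
  parameters}. We consider a square system $S=(P_1,\dots,P_N)$ and one
more polynomial $H$, all in $\Z[\Lam][X_1,\dots,X_N]$, with
\[ \deg_X P_i\le d,\qquad \ln(1+\|P_i\|)\le b,\qquad
   \deg_X H\le d_0,\qquad \ln(1+\|H\|)\le b_0. \]
Here $d,d_0\ge1$, and norms are taken over all variables, parameters
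included.

\begin{proposition}\label{prop:chi}
  There is a nonzero $\chi\in\Z[\Lam][T]$, with $\deg_T\chi\le d^N$
  and $\ln\|\chi\|\le d^N(b_0+Nd_0b)$, such that $\chi(H(x))=0$ for
  every isolated solution $x$ of $S$ over any algebraically closed
  field $\Omega\supset\Z[\Lam]$.
\end{proposition}
\begin{proof}
  Homogenize $H$ in degree $d_0$ and the $P_i$ in degree $d$, and set
  \[ R=\Res\big(TX_0^{d_0}-H^{\rm h},\ \eps X_1^d+P_1^{\rm h},\ \dots,\
     \eps X_N^d+P_N^{\rm h}\big)\in\Z[\Lam][T,\eps]. \]
  The monomial $T^{d^N}\eps^{Nd_0d^{N-1}}$ has coefficient $1$ in $R$,
  so we can write $R=\eps^m(\chi+\eps R')$ with $\chi$ nonzero in
  $\Z[\Lam][T]$. We have $\deg_T\chi\le d^N$, and
  Lemma~\ref{lemma:res} gives $\ln\|\chi\|\le\ln\|R\|\le
  d^Nb_0+Nd_0d^{N-1}b$.

  Let $x$ be an isolated solution of $S$ over $\Omega$.
  Lemma~\ref{lemma:lift}, with $A=\Omega[[\eps]]$, provides a solution
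  $\xi\in\O^N$ of the equations $\eps X_i^d+P_i=0$ such that
  $\bar\xi=x$. For $T=H(\xi)$, the $N+1$ forms above vanish at
  $(1:\xi)$, so $R(H(\xi),\eps)=0$. Dividing by $\eps^m$ and reducing,
  we get $\chi(H(x))=0$.
\end{proof}

For a prime $p$, we now fix the rings of the previous subsection as
follows. The field $k$ is an algebraic closure of $\F_p(\Lam)$, and
$A$ is its ring of Witt vectors, a complete discrete valuation ring of
characteristic zero with uniformizer $p$ and residue field
$k$~\cite[Chapter~II, \S\S5--6]{Serre79}. Lifting each parameter from
$k$ to $A$ defines a homomorphism $\Z[\Lam]\to A$. It sends every
polynomial that is nonzero modulo $p$ to a unit, so it is injective. We
thus view $\Z[\Lam]$ as a subring of $A\subset\O\subset K$, on which
the bar is reduction modulo $p$.

\begin{corollary}\label{coro:unit}
  There is a nonzero integer $\Delta_{S,H}$, with
  $h(\Delta_{S,H})\le2d^N(b_0+Nd_0b)$, such that if $p$ does not
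  divide $\Delta_{S,H}$, then $H(x)$ is zero or a unit for every
  isolated solution $x\in K^N$ of~$S$.
\end{corollary}
\begin{proof}
  Let $\alpha,\beta\in\Z[\Lam]$ be the highest and the lowest nonzero
  coefficients of $\chi$ with respect to $T$. Let $\Delta_{S,H}$ be the
  product of a nonzero coefficient of $\alpha$ and a nonzero
  coefficient of $\beta$, so that $|\Delta_{S,H}|\le\|\chi\|^2$. If $p$
  does not divide $\Delta_{S,H}$, then $\alpha$ and $\beta$ are
  invertible in $A$. For any nonzero root $\zeta$ of $\chi$, both
  $\zeta$ and $1/\zeta$ are then integral over $A$, so $\zeta$ is a
  unit.
\end{proof}

\section{The Chow forms}\label{sec:chow}

From now on, $\Lam$ consists of the blocks $\bm U_1,\dots,\bm U_n$
and of indeterminates $\lambda_{i,j}$ ($0\le i\le n$, $1\le j\le s$)
and $\ell_{i,j}$ ($0\le i\le n$, $1\le j\le n$). The block $\bm U_0$
is not among the parameters. For $i$ and $r$ in $\{0,\dots,n\}$, we set
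\[ L_i=U_{i,0}+\sum_{j=1}^nU_{i,j}X_j,\qquad
   G_i=\sum_{j=1}^s\lambda_{i,j}F_j,\qquad
   S_r=(L_1,\dots,L_r,G_{r+1},\dots,G_n). \]
Thus $S_r$ is a system of $n$ equations in $n$ unknowns, and the
$\lambda_{0,j}$ do not occur in it.

The next two subsections hold in any characteristic. In them, the $F_j$
have coefficients in an algebraically closed field $\K$, and algebraic
sets are taken over an algebraically closed field
$\Omega\supset\K(\Lam)$. Passing from $\K$ to $\Omega$ does not affect
equidimensional components, degrees or Chow forms.

\subsection{Generic slices}

\begin{fact}\label{fact:cut}
  Let $\Omega_0\subset\Omega$ be algebraically closed, and let
  $Y\subset\P^n(\Omega)$ be locally closed and defined over
  $\Omega_0$. Take forms of equal degree over $\Omega_0$ with no common
  zero in $Y$, and $c$ linear combinations of them whose coefficients
  are algebraically independent over $\Omega_0$. The common zeros in
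  $Y$ of these combinations form a set of dimension at most $\dim
  Y-c$, which is empty if $c>\dim Y$.
\end{fact}

Indeed, each irreducible component of $Y$ has a point over $\Omega_0$,
and the first combination does not vanish at that point. One then
enlarges $\Omega_0$ and repeats the argument.

\begin{definition}
  Let $M_r\subset\Omega^n$ be the zero-set of $L_1,\dots,L_r$. The
  {\em witness set} of $V_r$ is $W_r=V_r\cap M_r$.
\end{definition}

Being a generic linear section of complementary dimension, $W_r$
consists of $D_r=\deg V_r$ points. Their coordinates are algebraic over
$\K(\bm U_1,\dots,\bm U_r)$.

\begin{lemma}\label{lemma:slice}
  For $x$ in $V\cap M_r$, the following are equivalent:
  \begin{enumerate}
  \item $x$ is in $W_r$;
  \item $x$ lies on none of $V_{r+1},\dots,V_n$;
  \item $x$ is an isolated solution of $S_r$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Fact~\ref{fact:cut}, $M_r$ misses every algebraic set of dimension
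  less than $r$ defined over $\K$. In particular it misses $V_m$ for
  $m<r$, and $V_r\cap V_m$ for $m>r$. So (1) and (2) are equivalent.

  For $m>r$, all components of $V_m\cap M_r$ have positive dimension
  and consist of solutions of $S_r$, so (3) implies (2). Conversely,
  Fact~\ref{fact:cut}, applied to $Y=M_r\setminus V$ and to the
  homogenized $F_j$, shows that $S_r$ has finitely many solutions
  outside $V$. As $W_r$ is finite, $S_r$ has finitely many solutions
  outside the closed set $V_{r+1}\cup\dots\cup V_n$. So (2) implies
  (3).
\end{proof}

\subsection{Chow forms and witness sets}

Let $C_r\in\K[\bm U_0,\dots,\bm U_r]$ be a Chow form of $V_r$. Besides
the vanishing criterion given in the introduction, we use two standard
properties: $C_r$ is homogeneous of degree $D_r$ in each block, and its
irreducible factors are Chow forms of the irreducible components of
$V_r$. See~\cite[Chapter~X]{HoPe52}, or~\cite[Section~3.1]{GiMa19} for a
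summary in any characteristic. We also define
\[ E_r=C_r(\bm u_0,\dots,\bm u_r)\in\K[\Lam][X_1,\dots,X_n],\qquad
   \bm u_i=\Big(-\sum_{j=1}^n\ell_{i,j}X_j,\ \ell_{i,1},\dots,\ell_{i,n}\Big). \]

\begin{lemma}\label{lemma:chow}
  The following hold.
  \begin{enumerate}
  \item $C_r=a\prod_{x\in W_r}L_0(x)$, where $a$ is the coefficient of
    $U_{0,0}^{D_r}$ in $C_r$.
  \item If $Q\in\K[\Lam,\bm U_0]$ is divisible in $\Omega[\bm U_0]$ by
    $L_0(x)$ for all $x\in W_r$, then $C_r$ divides $Q$ in
    $\K[\Lam,\bm U_0]$.
  \item $E_r$ vanishes on $V_r$, and at no point of $W_m$ for $m<r$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $V_r^{\rm proj}$ be the projective closure of $V_r$. By
  Fact~\ref{fact:cut}, the hyperplanes $L_1,\dots,L_r$ have no common
  point on it at infinity. So $C_r$, seen in $\Omega[\bm U_0]$, has the
  same zeros as the squarefree polynomial $\prod_{x\in W_r}L_0(x)$.
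  Both have degree $D_r$, which proves (1).

  For $Q$ as in (2), the first item shows that $C_r$ divides $Q$ in
  $\Omega[\bm U_0]$, hence in $\K(\Lam)[\bm U_0]$. Every irreducible
  factor of $C_r$ involves $\bm U_0$, so (2) follows from Gauss' lemma.

  For $x\in\Omega^n$, the vector $\bm u_i(x)$ defines the hyperplane
  $\sum_j\ell_{i,j}(X_j-x_jX_0)=0$, which contains $x$. Hence $E_r$
  vanishes on $V_r$. If $x\in W_m$ with $m<r$, then $x\notin V_r$ by
  Lemma~\ref{lemma:slice}, so the forms $X_j-x_jX_0$ have no common
  zero on $V_r^{\rm proj}$. The $\ell_{i,j}$ are algebraically
  independent over $\K(x)$. By Fact~\ref{fact:cut}, our $r+1$
  hyperplanes have no common point on $V_r^{\rm proj}$, that is,
  $E_r(x)\ne0$.
\end{proof}

\subsection{Size of the Chow forms}

We return to the setting of Theorem~\ref{theo:main}, with
$\K=\overline\Q$. From here on $C_r$ is primitive, so $E_r$ has integer
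coefficients. Each $F_j$ has at most $(d+1)^n$ terms, which gives
$\|G_i\|\le s(d+1)^ne^h=e^b/2$. Since $n+1\le2^n\le e^b/2$, we obtain
\begin{equation}\label{eq:b}
  \ln(1+\|P\|)\le b\quad\text{if $P$ is one of the $G_i$, or if
    $\|P\|\le n+1$.}
\end{equation}
In particular, $S_r$ satisfies the assumptions of
Subsection~\ref{ssec:values}.

\begin{lemma}\label{lemma:size}
  We have $\deg_XE_r\le(n+1)d^n$ and $\ln(1+\|E_r\|)\le4(n+1)bd^n$.
\end{lemma}
\begin{proof}
  Apply Proposition~\ref{prop:chi} to $S_r$ and
  $H=-\sum_{j=1}^nU_{0,j}X_j$, with $d_0=1$ and $b_0=b$, treating
  $U_{0,1},\dots,U_{0,n}$ as additional parameters. The resulting
  $\chi$ has $\deg_T\chi\le d^n$ and $\ln\|\chi\|\le(n+1)bd^n$. Every
  $x\in W_r$ is an isolated solution of $S_r$, so
  $L_0(x)=U_{0,0}-H(x)$ divides $\chi(U_{0,0})$. By
  Lemma~\ref{lemma:chow}(2), $C_r$ divides $\chi(U_{0,0})$, and the
  quotient has integer coefficients because $C_r$ is primitive.

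  It follows that $D_r=\deg_{U_{0,0}}C_r\le d^n$. So $C_r$ has degree at
  most $d^n$ in each of its at most $(n+1)^2$ variables. As
  $(n+1)\ln(2)\le b$, Fact~\ref{fact:mahler} gives
  $\ln\|C_r\|\le2(n+1)bd^n$.

  Finally, $C_r$ is homogeneous of total degree at most $(n+1)d^n$,
  and the entries of the $\bm u_i$ have degree at most $1$ in $X$ and
  norm at most $n\le e^b$. This gives the degree bound, as well as
  $\|E_r\|\le\exp(3(n+1)bd^n)$, from which the second bound follows.
\end{proof}

\section{The proof}

\subsection{Four tests}

Let $X'=X'_1,\dots,X'_n$ be new unknowns, and let $S_r^{(2)}$ be the
system $(S_r(X),S_r(X'))$ of $2n$ equations in $2n$ unknowns. If $x$ and
$x'$ are isolated solutions of $S_r$, then $(x,x')$ is an isolated
solution of $S_r^{(2)}$.

\begin{definition}
  The integer $\Delta$ is the product of the integers $\Delta_{S,H}$ of
  Corollary~\ref{coro:unit}, taken over $r=0,\dots,n$ and over the
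  following pairs $(S,H)$:
  \begin{itemize}
  \item[$\mathsf T_1$:] $(S_r,\,X_j)$, for $1\le j\le n$;
  \item[$\mathsf T_2$:] $(S_r^{(2)},\,X_j-X'_j)$, for $1\le j\le n$;
  \item[$\mathsf T_3$:] $(S_r,\,E_m)$, for $r<m\le n$;
  \item[$\mathsf T_4$:] $(S_r,\,G_0)$.
  \end{itemize}
\end{definition}

These tests correspond, in order, to the four examples of the
introduction.

\subsection{Reduction modulo $p$}

Fix a prime $p$, with $A,\O,K,k$ as in Subsection~\ref{ssec:values}. We
use Lemmas~\ref{lemma:slice} and~\ref{lemma:chow} both for
$F_1,\dots,F_s$, with $(\K,\Omega)=(\overline\Q,K)$, and for
$f_1,\dots,f_s$, with $(\K,\Omega)=(\overline\F_p,k)$. In the second
case, the square system is the reduction $\bar S_r$ of $S_r$, and we
write $w_r\subset k^n$ for the witness set of $v_r$. We also write
$c_r=C_r\bmod p$.

\begin{proposition}\label{prop:good}
  If $p$ does not divide $\Delta$, then $c_r$ is a Chow form of $v_r$
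  for $r=0,\dots,n$.
\end{proposition}
\begin{proof}
  We use decreasing induction on $r$, so assume that the claim holds
  for all $m$ with $r<m\le n$. We first show that reduction is a
  bijection from $W_r$ to $w_r$. The points of $W_r$ are isolated
  solutions of $S_r$ (Lemma~\ref{lemma:slice}), so
  Corollary~\ref{coro:unit} applies to them.
  \begin{enumerate}
  \item {\em Points of $W_r$ can be reduced.} By $\mathsf T_1$, their
    coordinates are zero or units, so they lie in $\O^n$.

  \item {\em Distinct points have distinct reductions.} If $x\ne x'$
    are in $W_r$, some $x_j-x'_j$ is nonzero. By $\mathsf T_2$ it is a
    unit, so $\bar x\ne\bar x'$.

  \item {\em The reductions lie in $w_r$.} Let $x$ be in $W_r$. The
    point $\bar x$ lies on $v$ and cancels $L_1,\dots,L_r$. For $m>r$,
    $E_m(x)$ is nonzero by Lemma~\ref{lemma:chow}(3), so it is a unit
    by $\mathsf T_3$, and $\bar E_m(\bar x)\ne0$. Now $\bar E_m$ is
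    obtained from $c_m$ as $E_m$ is from $C_m$, and $c_m$ is a Chow form
    of $v_m$ by induction. So $\bar E_m$ vanishes on $v_m$, again by
    Lemma~\ref{lemma:chow}(3). Hence $\bar x\notin v_m$ for all $m>r$,
    and $\bar x\in w_r$ by Lemma~\ref{lemma:slice}.

  \item {\em Every point of $w_r$ is reached.} A point $y\in w_r$ is an
    isolated solution of $\bar S_r$. By Lemma~\ref{lemma:lift}, $y=\bar
    x$ for an isolated solution $x\in\O^n$ of $S_r$. The element
    $G_0(x)$ reduces to $\sum_j\lambda_{0,j}f_j(y)=0$, so it is not a
    unit. By $\mathsf T_4$, we get $\sum_j\lambda_{0,j}F_j(x)=0$. The
    coordinates of $x$ are algebraic over the field generated by the
    parameters occurring in $S_r$, so the $\lambda_{0,j}$ are
    algebraically independent over $\Q(x)$. Hence all $F_j(x)$ vanish,
    and $x\in W_r$ by Lemma~\ref{lemma:slice}.
  \end{enumerate}
  We can now reduce the identity of Lemma~\ref{lemma:chow}(1), which
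  gives
  \[ c_r=\bar a\prod_{y\in w_r}L_0(y). \]
  Let $\gamma$ be a Chow form of $v_r$. By Lemma~\ref{lemma:chow}(2),
  $\gamma$ divides $c_r$. Since $C_r$ is primitive, $c_r$ is nonzero,
  and its total degree is $(r+1)|W_r|$. This is also the total degree
  $(r+1)|w_r|$ of $\gamma$. So $c_r$ is a nonzero constant multiple of
  $\gamma$.
\end{proof}

\subsection{Height of $\Delta$ and proof of the main theorem}

In view of Proposition~\ref{prop:good}, it remains to bound
$h(\Delta)$. By~\eqref{eq:b}, Corollary~\ref{coro:unit} applies to the
pairs in $\mathsf T_1$, $\mathsf T_2$ and $\mathsf T_4$ with $b_0=b$,
and with $d_0$ equal to $1$, $1$ and $d$ respectively. The corresponding
factors of $\Delta$ have height at most
\[ 2(n+1)bd^n,\qquad 2(2n+1)bd^{2n},\qquad 2(n+1)bd^{n+1}. \]
For $\mathsf T_3$, Lemma~\ref{lemma:size} lets us take $d_0=(n+1)d^n$
and $b_0=4(n+1)bd^n$, which gives
\[ 2(n+1)(n+4)\,b\,d^{2n}. \]
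This is the largest of the four bounds. There are at most
$(n+1)(3n+1)\le3(n+1)^2$ factors, all nonzero, so
$h(\Delta)\le6(n+1)^3(n+4)bd^{2n}$. This proves
Theorem~\ref{theo:main}. \qed

\section{Numerical values}

Table~\ref{tab:n} evaluates the bound of Theorem~\ref{theo:main} for
$s=5$, $d=2$, $h=10$ and several values of $n$. The two middle columns
are rounded from~\cite[Table~1]{ElSc26}. The first of them applies only
to systems with finitely many solutions.

\begin{table}[h!]
\centering
\begin{tabular}{c|c|c|c}
$n$ & D'Andrea {\it et al.}~\cite{DOSS19} & Elliott and Schost~\cite{ElSc26} & Theorem~\ref{theo:main}\\
\hline
1  & $2.0\times10^{4}$  & $3.5\times10^{6}$  & $1.3\times10^{4}$\\
2  & $2.4\times10^{5}$  & $4.4\times10^{8}$  & $2.3\times10^{5}$\\
5  & $2.5\times10^{8}$  & $3.4\times10^{13}$ & $2.1\times10^{8}$\\
10 & $1.6\times10^{13}$ & $1.3\times10^{20}$ & $2.7\times10^{12}$\\
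20 & $3.5\times10^{22}$ & $2.3\times10^{31}$ & $5.0\times10^{19}$\\
50 & $1.2\times10^{50}$ & $3.4\times10^{61}$ & $3.7\times10^{39}$
\end{tabular}
\caption{Upper bounds on the height of an integer divisible by all bad primes.}
\label{tab:n}
\end{table}

\begin{thebibliography}{99}

\bibitem{AGOS26} R.~Andrews, A.~Garg, R.~Oliveira, and \'E.~Schost.
Some algebraic and geometric computations in CH via Chow forms.
arXiv:2611.05289, 2026.

\bibitem{Canny88} J.~Canny. {\em The Complexity of Robot Motion
Planning}. MIT Press, 1988.

\bibitem{Canny90} J.~Canny. Generalised characteristic polynomials.
{\em J. Symbolic Comput.}, 9:241--250, 1990.

\bibitem{CoLiOS05} D.~Cox, J.~Little, and D.~O'Shea. {\em Using
Algebraic Geometry}. Springer, second edition, 2005.

\bibitem{DOSS19} C.~D'Andrea, A.~Ostafe, I.~E. Shparlinski, and
M.~Sombra. Reductions modulo primes of systems of polynomial equations
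and algebraic dynamical systems. {\em Trans. Amer. Math. Soc.},
371:1169--1198, 2019.

\bibitem{ElSc26} J.~Elliott and \'E.~Schost. Primes of bad reduction
for systems of polynomial equations. arXiv:2603.02279, 2026.

\bibitem{EmMoTs10} I.~Z. Emiris, B.~Mourrain, and E.~Tsigaridas. The
DMM bound: multivariate (aggregate) separation bounds. In {\em
ISSAC 2010}. arXiv:1005.5610.

\bibitem{Erne00} R.~Ern\'e. Reducibility mod $p$ of integral closed
subschemes in projective spaces -- an application of arithmetic
B\'ezout. arXiv:math/0003245, 2000.

\bibitem{GeKaZe94} I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky.
{\em Discriminants, Resultants, and Multidimensional Determinants}.
Birkh\"auser, 1994.

\bibitem{GiMa19} N.~Gim\'enez and G.~Matera. On the bit complexity of
polynomial system solving. {\em J. Complexity}, 51:20--67, 2019.
arXiv:1612.07786.

\bibitem{HKLMT12} K.~A. Hansen, M.~Kouck\'y, N.~Lauritzen, P.~B.
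Miltersen, and E.~Tsigaridas. Exact algorithms for solving stochastic
games. arXiv:1202.3898, 2012.

\bibitem{HoPe52} W.~V.~D. Hodge and D.~Pedoe. {\em Methods of Algebraic
Geometry}, volume~II. Cambridge University Press, 1952.

\bibitem{JeKrSaSo04} G.~Jeronimo, T.~Krick, J.~Sabia, and M.~Sombra.
The computational complexity of the Chow form. {\em Found. Comput.
Math.}, 4:41--117, 2004.

\bibitem{Liu21} C.~Liu. Fibres non r\'eduites d'un sch\'ema
arithm\'etique. {\em Math. Z.}, 299, 2021. arXiv:1609.08979.

\bibitem{Mahler62} K.~Mahler. On some inequalities for polynomials in
several variables. {\em J. London Math. Soc.}, 37:341--344, 1962.

\bibitem{Matsumura86} H.~Matsumura. {\em Commutative Ring Theory}.
Cambridge University Press, 1986.

\bibitem{Qi05} L.~Qi. Eigenvalues of a real supersymmetric tensor.
{\em J. Symbolic Comput.}, 40:1302--1324, 2005.

\bibitem{Serre79} J.-P. Serre. {\em Local Fields}. Springer, 1979.

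\bibitem{Sombra04} M.~Sombra. The height of the mixed sparse resultant.
{\em Amer. J. Math.}, 126:1253--1260, 2004. arXiv:math/0211449.

\bibitem{SoWa05} A.~J. Sommese and C.~W. Wampler. {\em The Numerical
Solution of Systems of Polynomials Arising in Engineering and Science}.
World Scientific, 2005.

\end{thebibliography}

\end{document}
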